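\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}

\begin{document}

\title[A short proof of the Keller--Liverani formula]
{Rare events and escape rates:\\ a short proof of the Keller--Liverani formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the first order formula of Keller and Liverani for escape and exchange rates by applying dominated convergence to one telescoping series. The argument covers their whole theorem, including the version with two norms.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A chaotic system may lose mass slowly through a small hole, or pass from time to time between two nearly invariant regions. The rate of such a rare event is often given by an eigenvalue $\lambda_\ve$ of a perturbed transfer operator $P_\ve$. Typically $P_0-P_\ve$ is not small in operator norm, so classical perturbation theory does not apply. Keller and Liverani \cite{KL} nevertheless found the first order behavior of $\lambda_\ve$ under very general hypotheses. Their formula has become a standard tool for hitting times and extreme values (see e.g.\ \cite{K,ACFP,GC}).

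As an example, take the doubling map and remove an interval of length $\ve$ around a point of least period $p$. The formula gives
\begin{equation}\label{eq:doubling}
  \lambda_\ve=1-(1-2^{-p})\,\ve+o(\ve),
\end{equation}
see also \cite{BY}. The term $2^{-p}$ accounts for quick returns to the hole. In general it is replaced by a series of return coefficients $q_k$.

The proofs of the general formula known to us, in \cite{KL} and in its sequential extension \cite{AFGV}, approximate the perturbed eigenfunction by finitely many iterates and then control the resulting errors. Here we expand the perturbed \emph{eigenfunctional} instead, in an exact telescoping series. The terms of this series have a summable bound, and each of them converges to the corresponding term of the formula. No truncation is needed, and there are no error terms to absorb.

Section~\ref{sec:abstract} contains the hypotheses and the statement, Theorem~\ref{thm:main}. Section~\ref{sec:decay} explains the idea in the case of holes, and section~\ref{sec:related} compares it with earlier work. The proof is in section~\ref{sec:proof}, which can be read directly after section~\ref{sec:abstract} and relies on none of the cited results.

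\section{The abstract perturbation result}\label{sec:abstract}

The setting is that of \cite[section 2]{KL}. We are given a real or complex normed space $(V,\|\cdot\|)$, a closed set $E\subseteq\mathbb R$ accumulating at $0$, and uniformly bounded linear operators $P_\ve$ on $V$, $\ve\in E$. To each $P_\ve$ belong a scalar $\lambda_\ve\neq0$, a vector $\vf_\ve\in V$, a bounded linear functional $\nu_\ve$ and a linear operator $Q_\ve$, subject to
\begin{gather}
  \tag{A1}\label{A1}
  \lambda_\ve^{-1}P_\ve f=\nu_\ve(f)\,\vf_\ve+Q_\ve f\qquad(f\in V),\\
  \tag{A2}\label{A2}
  P_\ve\vf_\ve=\lambda_\ve\vf_\ve,\quad \nu_\ve P_\ve=\lambda_\ve\nu_\ve,\quad
  Q_\ve\vf_\ve=0,\quad \nu_\ve Q_\ve=0,\\
  \tag{A3}\label{A3}
  C_1:=\sum_{k=0}^\infty\sup_{\ve\in E}\|Q_\ve^k\|<\infty,\\
  \tag{A4}\label{A4}
  \nu_0(\vf_\ve)=1,\qquad \|\vf_\ve\|\leq C_2 .
\end{gather}
The perturbation is measured by
\[
  \psi_\ve:=(P_0-P_\ve)\vf_0,\qquad
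  \Delta_\ve:=\nu_0(\psi_\ve),\qquad
  \eta_\ve:=\|\nu_0(P_0-P_\ve)\|,
\]
and it is required that
\begin{gather}
  \tag{A5}\label{A5}
  \lim_{\ve\to0}\eta_\ve=0,\\
  \tag{A6}\label{A6}
  \eta_\ve\|\psi_\ve\|\leq C_3|\Delta_\ve| .
\end{gather}
All constants are independent of $\ve$, and ``small $\ve$'' means $\ve\in E$ with $|\ve|$ sufficiently small.

\begin{thm}[Keller and Liverani]\label{thm:main}
Under \eqref{A1}--\eqref{A6} the following hold.
\begin{enumerate}[a)]
\item For small $\ve$, $\Delta_\ve=0$ implies $\lambda_\ve=\lambda_0$.
\item Suppose that $\Delta_\ve\neq0$ for small $\ve\neq0$ and that, for every $k\geq0$,
\begin{equation}\tag{A7}\label{A7}
  q_{k,\ve}:=\frac{\nu_0\big((P_0-P_\ve)P_\ve^k\psi_\ve\big)}{\Delta_\ve}
  \quad\text{converges to a number $q_k$ as }\ve\to0 .
\end{equation}
Then
\begin{equation}\label{eq:main}
  \lim_{\ve\to0}\frac{\lambda_0-\lambda_\ve}{\Delta_\ve}
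  =1-\sum_{k=0}^\infty\lambda_0^{-(k+1)}q_k ,
\end{equation}
where the series converges absolutely.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:star}
We prove the stronger form stated in \cite[Remark 2.2]{KL}. There $V$ carries a second norm $\|\cdot\|_*\geq\|\cdot\|$ with $\|\vf_0\|_*\leq C_2$, and \eqref{A3} and \eqref{A6} are replaced by
\begin{gather}
  \tag{A3$^*$}\label{A3s}
  C_1:=\sum_{k=0}^\infty a_k<\infty,\qquad
  a_k:=\sup\{\|Q_\ve^kf\|:\ve\in E,\ \|f\|_*\leq1\},\\
  \tag{A6$^*$}\label{A6s}
  \eta_\ve\|\psi_\ve\|_*\leq C_3|\Delta_\ve| .
\end{gather}
The theorem as stated above is the case $\|\cdot\|_*=\|\cdot\|$.
\end{rem}

\section{An application to decay rates}\label{sec:decay}

Let $P_0$ be the Perron--Frobenius operator of a map $T$ with respect to a probability measure $\nu_0$, with $\lambda_0=1$ and invariant probability measure $\mu_0=\vf_0\nu_0$. Given holes $I_\ve$ with $\mu_0(I_\ve)>0$, put $P_\ve f=P_0(f1_{I_\ve^c})$ for $\ve\neq0$. We suppose that \eqref{A1}--\eqref{A7} hold; for piecewise expanding interval maps see \cite[section 3.1]{KL}.

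Here $\psi_\ve=P_0(\vf_01_{I_\ve})$ and $\Delta_\ve=\mu_0(I_\ve)$. In terms of $\tau_\ve(x):=\inf\{j\geq1:T^jx\in I_\ve\}$ we have
\[
  s_{k,\ve}:=\frac{\nu_0(P_\ve^k\psi_\ve)}{\Delta_\ve}=\mu_0(\tau_\ve>k\mid I_\ve),
  \qquad q_{k,\ve}=s_{k,\ve}-s_{k+1,\ve}.
\]
Thus the right hand side of \eqref{eq:main} is $\lim_{k\to\infty}\lim_{\ve\to0}s_{k,\ve}$. For the doubling map of the circle and intervals shrinking to a point of least period $p$, the inner limit is $1-2^{-p}$ for every $k\geq p$, which gives \eqref{eq:doubling}.

This case shows where the difficulty lies. By Poincar\'e recurrence $\sum_kq_{k,\ve}=1$ for each $\ve\neq0$, as noted in \cite{K}. So one cannot pass to the limit under this sum unless the limit in \eqref{eq:main} is zero. The obstruction is the slowly decaying part of $s_{k,\ve}$, which is a multiple of $\lambda_\ve^k$. In the modified differences
\[
  \lambda_\ve s_{k,\ve}-s_{k+1,\ve}
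\]
that part cancels exactly, while the limit as $\ve\to0$ is still $q_k$. Multiplied by $\lambda_\ve^{-(k+1)}$, these differences are the terms of the series used in section~\ref{sec:proof}.

\section{Related results}\label{sec:related}

\subsection{Earlier proofs}
Keller and Liverani \cite[section 6]{KL} start from the identity $\lambda_0-\lambda_\ve=\nu_0((P_0-P_\ve)\vf_\ve)$ and replace $\nu_\ve(\vf_0)\vf_\ve$ by $\lambda_\ve^{-n}P_\ve^n\vf_0$. They need two preliminary estimates, one for $1-\nu_\ve(\vf_0)$ and one for $Q_\ve^n\vf_0$. Their expansion has error terms that contain the unknown $\lambda_0-\lambda_\ve$. These are absorbed into the left hand side, after which first $\ve\to0$ and then $n\to\infty$. Keller \cite[section 3.1]{K} later observed that the deduction of part a) involves the $q_{k,\ve}$, which are undefined when $\Delta_\ve=0$, and he supplied a separate argument. Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite[section 2]{AFGV} use the same expansion for operator cocycles, with counterparts of the two estimates among their hypotheses.

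Two ingredients of our proof come from \cite{KL} and are proved again below: the bound $|\lambda_0-\lambda_\ve|\leq C_2\eta_\ve$, and the telescoping sum that serves in \cite[Lemma 6.1a]{KL} to estimate $1-\nu_\ve(\vf_0)$. Our observation is that the same sum, evaluated at $\psi_\ve$ and divided by $\Delta_\ve$, converges term by term to the series in \eqref{eq:main}. This removes the second estimate, the expansion with its error terms, the absorption and the iterated limit. Parts a) and b) follow from one identity.

\subsection{Other approaches}
The relation $(\lambda_0-\lambda_\ve)\nu_\ve(\vf_0)=\nu_\ve(\psi_\ve)$, from which we start, is standard in perturbation theory. Tanaka \cite[section 2.1]{T}, for instance, combines it with the unperturbed resolvent to treat operators that have an expansion in powers of $\ve$. Probabilities of no return, like the $s_{k,\ve}$ above, were used by O'Brien \cite{OB} to describe the extremal index. For escape through small holes in specific classes of systems, see \cite{FP} for Gibbs measures and \cite{DHY} for a probabilistic treatment.

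\section{Proof of the main theorem}\label{sec:proof}

We work under the hypotheses of Remark~\ref{rem:star}. For $f\in V$ and $k\geq0$ let
\[
  t_{k,\ve}(f):=\lambda_\ve^{-k}\nu_0(P_\ve^kf)-\lambda_\ve^{-(k+1)}\nu_0(P_\ve^{k+1}f).
\]

\begin{lem}\label{lem:series}
We have $\lambda_\ve\to\lambda_0$ as $\ve\to0$. Moreover, for small $\ve$ and all $f\in V$,
\[
  \nu_\ve(f)=\nu_0(f)-\sum_{k=0}^\infty t_{k,\ve}(f)
  \qquad\text{and}\qquad
  |t_{k,\ve}(f)|\leq C\,a_k\,\eta_\ve\|f\|_* ,
\]
where $C:=2|\lambda_0|^{-1}(1+C_2\|\nu_0\|)$.
\end{lem}

\begin{proof}
By \eqref{A1} and \eqref{A2},
\begin{equation}\label{eq:powers}
  \lambda_\ve^{-k}P_\ve^kf=\nu_\ve(f)\,\vf_\ve+Q_\ve^kf\qquad(k\geq1).
\end{equation}
Since $\nu_0(\vf_\ve)=1$ and $a_k\to0$, it follows that $\lambda_\ve^{-k}\nu_0(P_\ve^kf)\to\nu_\ve(f)$ as $k\to\infty$. So the series telescopes to $\nu_0(f)-\nu_\ve(f)$.

Next, the functional
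\[
  \ell_\ve:=\lambda_\ve\nu_0-\nu_0P_\ve=\nu_0(P_0-P_\ve)-(\lambda_0-\lambda_\ve)\nu_0
\]
vanishes at the eigenvector $\vf_\ve$. Evaluating the last expression at $\vf_\ve$ and using \eqref{A4} gives $|\lambda_0-\lambda_\ve|\leq C_2\eta_\ve$. Hence $\lambda_\ve\to\lambda_0$ and $\|\ell_\ve\|\leq(1+C_2\|\nu_0\|)\eta_\ve$. From $\ell_\ve(\vf_\ve)=0$ and \eqref{eq:powers} we also get
\[
  t_{k,\ve}(f)=\lambda_\ve^{-1}\ell_\ve(\lambda_\ve^{-k}P_\ve^kf)
  =\lambda_\ve^{-1}\ell_\ve(Q_\ve^kf),
\]
the case $k=0$ being trivial. The bound follows as soon as $|\lambda_\ve|\geq|\lambda_0|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ve$ be small. As $\psi_\ve=\lambda_0\vf_0-P_\ve\vf_0$ and $\nu_\ve P_\ve=\lambda_\ve\nu_\ve$, the lemma yields
\begin{equation}\label{eq:exact}
  (\lambda_0-\lambda_\ve)\,\nu_\ve(\vf_0)=\nu_\ve(\psi_\ve)
  =\Delta_\ve-\sum_{k=0}^\infty t_{k,\ve}(\psi_\ve).
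\end{equation}
Together with \eqref{A5} and \eqref{A6s}, it also yields
\begin{equation}\label{eq:bounds}
  |\nu_\ve(\vf_0)-1|\leq CC_1C_2\,\eta_\ve\to0,
  \qquad
  |t_{k,\ve}(\psi_\ve)|\leq CC_3\,a_k|\Delta_\ve| .
\end{equation}

a) If $\Delta_\ve=0$, every term on the right of \eqref{eq:exact} vanishes by \eqref{eq:bounds}. For small $\ve$ we have $\nu_\ve(\vf_0)\neq0$, so $\lambda_\ve=\lambda_0$.

b) Put $s_{k,\ve}:=\nu_0(P_\ve^k\psi_\ve)/\Delta_\ve$. Then $s_{0,\ve}=1$ and, because $\nu_0P_0=\lambda_0\nu_0$,
\[
  q_{k,\ve}=\lambda_0s_{k,\ve}-s_{k+1,\ve}.
\]
By \eqref{A7} and induction on $k$, each $s_{k,\ve}$ has a finite limit as $\ve\to0$. Since $\lambda_\ve\to\lambda_0$, we obtain for every $k$
\[
  \frac{t_{k,\ve}(\psi_\ve)}{\Delta_\ve}
  =\lambda_\ve^{-(k+1)}\big(\lambda_\ve s_{k,\ve}-s_{k+1,\ve}\big)
  \longrightarrow\lambda_0^{-(k+1)}q_k .
\]
By \eqref{eq:bounds} these quotients are bounded in modulus by the summable sequence $CC_3a_k$, and $\nu_\ve(\vf_0)\to1$. Now divide \eqref{eq:exact} by $\Delta_\ve$. Dominated convergence gives \eqref{eq:main}, with an absolutely convergent series.
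\end{proof}

\end{document}
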